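\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cat}{{}^\frown}

\journal{}

\begin{document}

\begin{frontmatter}

\title{On a short construction of surjectively universal Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ding says that some Polish group has every Polish group as a quotient. We prove it in about a page, using only textbook facts on the metrization and completion of topological groups. The group is the completion of an explicit countable subgroup of the direct product of all Polish groups.

The construction also gives two known refinements: the version for countable metrizable groups, and an example which is isomorphic to a ${\bf\Pi}^0_3$ subgroup of $S_\infty$.
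\end{abstract}

\end{frontmatter}

\section{Introduction}

By a {\it Polish group} we mean a topological group whose topology is separable and comes from a complete metric. Such a group $G$ is {\it surjectively universal} if each Polish group $H$ is the image of $G$ under a continuous homomorphism. By the open mapping theorem, $H$ is then a topological quotient group of $G$. The dual notion is that of a {\it universal} Polish group, which contains a closed copy of every Polish group.

After Uspenskij \cite{uspenskij} had found a universal Polish group, Kechris raised the dual problem (Problem 2.10 of \cite{kechris}; see also 1.4.2 of \cite{BK}).

\begin{question}\label{main}
Are all Polish groups quotients of a single Polish group?
\end{question}

Several subclasses of Polish groups have been studied from this point of view. Surjectively universal members exist for abelian groups and for groups with a two-sided invariant metric \cite{SPW}, and for non-archimedean groups \cite{gao,MS}. There is none for groups with a complete left-invariant metric \cite{malicki}.

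Ding \cite{ding} showed that the answer to Question~\ref{main} is yes. His proof rests on the metrics on free groups introduced in \cite{DG}, on an extension lemma for these metrics, and on estimates for the scales which define them. Pestov and Uspenskij \cite{PU} then gave two shorter proofs, the simplest known to us. The first topologizes a free group by the symmetric products of Roelcke and Dierolf, and controls conjugation by a recursion on words. The second starts from a universal Polish group $U$ and a zero-dimensional refinement $X$ of $U^\N$. It forms a countable group of piecewise defined maps $X\to U$, refines uniform convergence to a group topology, and verifies that the evaluation maps are still open. Both proofs pass from countable groups to Polish groups by a result on quotients of dense subgroups and by the theorem that quotients of Polish groups are Polish.

In this article we give a proof which needs none of these tools. In each Polish group we choose a neighborhood base and a tree of elements, subject to three inclusions which read the same in every group. The inclusions then hold in the direct product of all the groups, simply because they hold in each coordinate. Two of them make the subgroup generated by the tree a metrizable group. The third makes every branch of the tree converge in its completion, and the limits of the branches already map onto every factor.

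Each ingredient has a precedent. The idea of looking for a countable subgroup of a product of all the groups is that of the second proof in \cite{PU}. Our neighborhood base is the one in Lemma 3.6 of \cite{PU}, which belongs to their first proof. A tree of two-sided approximations occurs in the proof of Theorem 3.1 of \cite{ding}. Our contribution is to make both choices in the factors {\it before} forming the product. Continuity and surjectivity are then immediate, and no map has to be proved open.

Section 2 recalls the standard facts we use, and Section 3 contains the whole proof. The last two sections show that the refinements obtained by the earlier methods are not lost. We recover the theorem of \cite{PU} on countable metrizable groups, the results on subclasses, and the existence of an example inside $S_\infty$ from \cite{ding}. We do not treat the results of \cite{ding} about scales themselves, as no scales occur here.

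\section{Review of metrizable groups and their completions}

All topological groups are Hausdorff, and $1$ denotes the identity element. A subset $V$ of a group is {\it symmetric} if $V=V^{-1}$.

The first fact is the usual description of a group topology by neighborhoods of $1$ (\cite{bourbaki}, Chapter III, \S1), together with the Birkhoff--Kakutani theorem that first countable groups are metrizable.

\begin{proposition}\label{topology}
Let $(V_n)_{n\in\N}$ be symmetric subsets of a group $A$ with $\bigcap_nV_n=\{1\}$ and $V_{n+1}^2\subseteq V_n$. Suppose that every $g\in A$ satisfies
$$\forall n\,\exists k\;(gV_kg^{-1}\subseteq V_n).\eqno(*)$$
Then $(V_n)$ is a neighborhood base at $1$ for a metrizable group topology on $A$.
\end{proposition}

Call a sequence $(g_n)$ in a topological group {\it Cauchy} if $g_k^{-1}g_l\to1$ and $g_lg_k^{-1}\to1$ as $k,l\to\infty$.

\begin{proposition}\label{completion}
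In a Polish group, every Cauchy sequence converges. Every countable metrizable group $A$ is a dense topological subgroup of a Polish group $G$, its {\rm completion}. Every continuous homomorphism from $A$ to a Polish group extends to a continuous homomorphism on $G$.
\end{proposition}

Here $G$ is the completion for the metric $d(g,h)+d(g^{-1},h^{-1})$, where $d$ is a compatible left-invariant metric. On a Polish group this metric is already complete (see \cite{BK}, \S\S1.1--1.2, or \cite{melleray}, Chapter 1). Continuous homomorphisms extend because they are uniformly continuous for such metrics. The proofs in \cite{ding} and \cite{PU} use this completion too.

We write $\N^{<\N}$ for the set of finite sequences of natural numbers. For $s\in\N^{<\N}$, let $\lh(s)$ be its length, $\max s$ its largest entry (with $\max\emptyset=0$), and $s\cat m$ the result of appending $m$. The first $n$ entries of $x\in\N^\N$ form the sequence $x|n$.

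\section{A surjectively universal Polish group}

We first prepare a single group. What matters in the next lemma is that the indices in (a)--(c) do not depend on $H$.

\begin{lemma}\label{tree}
Every separable metrizable group $H$ has a base $(U_n)_{n\in\N}$ of symmetric open neighborhoods of $1$ and elements $a_s$, $s\in\N^{<\N}$, such that
\begin{enumerate}
\item[(a)] $U_{n+1}^2\subseteq U_n$ for all $n$;
\item[(b)] $a_sU_{n+1}a_s^{-1}\cup a_s^{-1}U_{n+1}a_s\subseteq U_n$ whenever $n\ge\max s$;
\item[(c)] $a_{s\cat m}\in a_sU_n\cap U_na_s$ for all $m$, where $n=\lh(s)$; and
\item[(d)] every $h\in H$ equals $\lim_na_{x|n}$ for some $x\in\N^\N$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Fix a compatible metric and a dense sequence $(h_m)_{m\in\N}$ in $H$ with $h_0=1$. Put $U_0=H$. Given $U_n$, choose a symmetric open neighborhood $U_{n+1}$ of $1$, of diameter at most $2^{-n}$, so small that (a) holds and
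$$h_mU_{n+1}h_m^{-1}\cup h_m^{-1}U_{n+1}h_m\subseteq U_n\quad\mbox{for all }m\le n.$$
Write $B_n(g)=gU_n\cap U_ng$. This is an open neighborhood of $g$, and since $U_n$ is symmetric, $g\in B_n(h)$ iff $h\in B_n(g)$. Define $a_\emptyset=1$ and
$$a_{s\cat m}=\begin{cases}h_m,&\mbox{if }h_m\in B_{\lh(s)}(a_s),\\ a_s,&\mbox{otherwise.}\end{cases}$$
Then (c) holds by definition. Each $a_s$ is either $1$ or $h_m$ for an entry $m$ of $s$, which gives (b).

For (d), fix $h\in H$. We choose the entries of $x$ one at a time so that $a_{x|n}\in B_n(h)$ for all $n$; then $a_{x|n}\to h$. The case $n=0$ holds as $U_0=H$. If $a_{x|n}\in B_n(h)$, then the open set $B_n(a_{x|n})\cap B_{n+1}(h)$ contains $h$, hence contains some $h_m$. Taking $x(n)=m$, we get $a_{x|(n+1)}=h_m\in B_{n+1}(h)$.
\hfill$\Box$

\begin{theorem}[Ding, \cite{ding}]\label{universal}
There is a Polish group $G$ which admits a continuous homomorphism onto every Polish group.
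\end{theorem}

{\bf Proof.} A Polish group has at most $2^{\aleph_0}$ elements, so there is a family $(H_i)_{i\in I}$ of Polish groups, indexed by a set, in which every isomorphism type occurs. Take $U^i_n$ and $a^i_s$ in $H_i$ as in Lemma~\ref{tree}. In the abstract group $\prod_{i\in I}H_i$, put
$$a_s=(a^i_s)_{i\in I},\qquad A=\langle a_s:s\in\N^{<\N}\rangle,\qquad V_n=A\cap\prod_{i\in I}U^i_n.$$
The group $A$ is countable, the sets $V_n$ are symmetric and decreasing, and $\bigcap_nV_n=\{1\}$. Conditions (a)--(c) hold in every coordinate, so they hold in $A$ with $V_n$ in place of $U_n$.

By (b), the elements $a_s$ and $a_s^{-1}$ satisfy $(*)$, with $k=1+\max\{n,\max s\}$. A product of two elements satisfying $(*)$ satisfies it again, so all elements of $A$ do. By Proposition~\ref{topology}, $A$ is a metrizable group with neighborhood base $(V_n)$ at $1$. Let $G$ be its completion. The projection $A\to H_i$ maps $V_n$ into $U_n^i$, so it is continuous. By Proposition~\ref{completion}, it extends to a continuous homomorphism $\Phi_i:G\to H_i$.

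To see that $\Phi_i$ is onto, let $h\in H_i$, and use (d) to write $h=\lim_na^i_{x|n}$. For $0<k<l$, condition (a) gives $V_kV_{k+1}\cdots V_{l-1}\subseteq V_{k-1}$ by induction on $l-k$, and likewise for the reversed product. Hence, by (c),
$$a_{x|k}^{-1}a_{x|l}\in V_k\cdots V_{l-1}\subseteq V_{k-1},\qquad a_{x|l}a_{x|k}^{-1}\in V_{l-1}\cdots V_k\subseteq V_{k-1}.$$
Thus $(a_{x|n})_{n\in\N}$ is Cauchy, and its limit $g\in G$ satisfies $\Phi_i(g)=\lim_na^i_{x|n}=h$.
\hfill$\Box$

\section{Countable groups and subclasses of Polish groups}

The metrizable group $A$ can be formed from any family of separable metrizable groups. In this section we vary the family. The first choice gives the main theorem of \cite{PU}.

\begin{theorem}[Pestov--Uspenskij, \cite{PU}]
There is a countable metrizable group which has every countable metrizable group as a topological quotient group.
\end{theorem}

{\bf Proof.} Form $A$ from a family $(H_i)$ representing all countable metrizable groups. In the proof of Lemma~\ref{tree}, let the dense sequence $(h^i_m)$ list all of $H_i$. Let $s$ consist of $n$ zeros. Then $a_s=1$ because $h^i_0=1$, so $a_{s\cat m}\in V_n$ for every $m$ by (c). The $i$th coordinate of $a_{s\cat m}$ is $h^i_m$ whenever $h^i_m\in U^i_n$. Thus the projection $A\to H_i$ maps $V_n$ exactly onto $U^i_n$. It is therefore continuous and open, and it is onto since $U^i_0=H_i$.
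\hfill$\Box$

\medskip
For the remaining results, note that the closures $\overline{V_n}$ form a neighborhood base at $1$ in $G$, since $A$ is dense in $G$.

A group is {\it non-archimedean} if its open subgroups form a neighborhood base at $1$. Recall also that a metrizable group has a compatible two-sided invariant metric iff it has a neighborhood base at $1$ of conjugation-invariant sets. The next theorem covers the positive results on subclasses quoted in the introduction from \cite{SPW,gao,MS}.

\begin{theorem}
Each of the following classes has a member which maps onto every member by a continuous homomorphism:
\begin{enumerate}
\item[(i)] the Polish groups satisfying a given set of group laws;
\item[(ii)] the non-archimedean Polish groups;
\item[(iii)] the Polish groups with a compatible two-sided invariant metric.
\end{enumerate}
\end{theorem}

{\bf Proof.} Repeat the proof of Theorem~\ref{universal} with a family representing the class. We only have to check that $G$ lies in the class.

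(i) Laws pass from the $H_i$ to $A$, and by continuity to $G$.

(ii) Choose the $U^i_n$ to be subgroups. Then each $\overline{V_n}$ is an open subgroup.

(iii) Choose the $U^i_n$ conjugation-invariant. Then the closed set $\overline{V_n}$ is invariant under conjugation by $A$, hence by $G$.
\hfill$\Box$

\section{Surjectively universal groups and $S_\infty$}

Let $S_\infty$ be the Polish group of permutations of $\N$. One of the examples in \cite{ding} is isomorphic to a ${\bf\Pi}^0_3$ subgroup of $S_\infty$. We obtain such an example by adding discrete factors to the product. The truncation maps below are modeled on those used for free groups in \cite{DG} and \cite{DLP}.

\begin{theorem}[cf.\ \cite{ding,DLP}]
Some surjectively universal Polish group has a continuous injective homomorphism into $S_\infty$ whose image is ${\bf\Pi}^0_3$.
\end{theorem}

{\bf Proof.} Keep the notation of Theorem~\ref{universal}. For $s\in\N^{<\N}$, let $s|N$ be the initial segment of $s$ of length $\min\{N,\lh(s)\}$. Let $A_i$ be the countable subgroup of $H_i$ generated by the $a^i_s$. For $N\in\N$, let $H_{i,N}$ be $A_i$ with the discrete topology, and put
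$$a^{i,N}_s=a^i_{s|N},\qquad U^{i,N}_n=\begin{cases}U^i_n\cap A_i,&n<N,\\ \{1\},&n\ge N.\end{cases}$$
These data inherit (a)--(c). Let $H_{i,\infty}$ be $H_i$ with its original data, and form $a_s$, $A$, $V_n$ and $G$ from the family of all $H_{i,N}$, $N\le\infty$. Condition (d) was used only to prove surjectivity onto the factor concerned, so $G$ still maps onto every $H_i$.

For $N\in\N$, define an endomorphism $f_N$ of the product by
$$f_N(g)_{i,M}=g_{i,\min\{M,N\}}.$$
Then $f_N(a_s)=a_{s|N}$. So $f_N$ maps $A$ into $A$, and each $a\in A$ is fixed by $f_N$ for all large $N$. The definitions also give
$$f_N(V_n)\subseteq V_n,\qquad f_N(V_N)=\{1\},\qquad f_N\circ f_M=f_N\quad(N\le M).$$
Let $D$ be $A$ with the discrete topology. By the second formula, $f_N:A\to D$ is continuous, so it extends to a continuous homomorphism $f_N:G\to D$. By continuity, $f_N(\overline{V_n})\subseteq V_n$, and the third formula remains true on $G$.

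We claim that $f_N(g)\to g$ in $G$ for every $g\in G$. Given $n$, write $g=av$ with $a\in A$ and $v\in\overline{V_{n+1}}$. For large $N$ we have $f_N(a)=a$, and so
$$g^{-1}f_N(g)=v^{-1}f_N(v)\in\overline{V_{n+1}}\,V_{n+1}\subseteq\overline{V_n}.$$

By the claim, the continuous homomorphism $f=(f_N)_{N\in\N}:G\to D^\N$ is injective. Every $(g_N)\in f(G)$ is Cauchy in $A$ and satisfies $f_N(g_M)=g_N$ for $N\le M$. Conversely, a sequence with these two properties has a limit $g\in G$, and $f_N(g)=\lim_Mf_N(g_M)=g_N$. The second property defines a closed subset of $D^\N$. The first reads
$$\forall n\,\exists K\,\forall k,l\ge K\;(g_k^{-1}g_l\in V_n\mbox{ and }g_lg_k^{-1}\in V_n),$$
so it defines a ${\bf\Pi}^0_3$ subset. Finally, the action $(g_N)\cdot(M,d)=(M,g_Md)$ on the countable set $\N\times D$ identifies $D^\N$ with a closed subgroup of $S_\infty$.
\hfill$\Box$

\end{document}
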